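\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\claim}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\proofof}{\smallskip\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{Arrhenius relaxation in self organizing cellular patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

{\it
We prove that the energy of the Aste--Sherrington froth relaxes on an Arrhenius time scale. At low temperature $1/\beta$ the equilibrium energy per cell is $e^{-\beta(1+o(1))}$. From any start with bounded energy per cell, the time-averaged energy reaches this value, to any prescribed accuracy in the exponent, within a time $e^{K\beta}$ independent of the number of cells. An ordered start needs a time at least $e^{2\beta}$. The persistence function has decayed after a time $e^{K\beta}$ whatever the waiting time, so there is no frozen low temperature phase. The reason is that a patch with a given number of defects can be reorganized over an energy barrier which does not grow with its area.
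}

\bigskip
One exchange of neighbours is enough to spoil a honeycomb. Undoing disorder is harder. An isolated pentagon or heptagon carries a charge that no local rearrangement removes, and the colder the pattern, the farther away are the partners that could cancel it.

Aste and Sherrington \cite{AS} simulated a minimal model of this situation. At low temperature a disordered start froze and an ordered one hardly moved. They described this as a dynamical transition, near $\beta=2.4$ on the time scale studied. Longer runs by Davison and Sherrington \cite{DS} were fitted better by an Arrhenius law than by a Vogel--Fulcher or mode-coupling divergence. Lattice analogues and annihilation-diffusion arguments point to an activation energy near 2 \cite{DSGB}, and simulations of a variant show freezing at zero temperature \cite{Kow}. For two-coloured relatives of the model, Eckmann and co-workers showed that a finite system is ergodic, described the defects as a dilute gas, and argued against singularities at positive temperature \cite{Eck}. To our knowledge, no bound on the relaxation time that is uniform in the system size has been proved. Even the equilibrium defect density has been computed only by treating cells as independent \cite{AS}, although a related matrix model is solvable \cite{KSW}. A simple energy does not by itself imply simple activation: the triangular plaquette model is provably slower than any Arrhenius law \cite{BHM}. Here we prove the Arrhenius law and the equilibrium exponent for the original froth, with all its constraints.

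We describe a pattern by its dual triangulation. Cells become vertices, and the number of sides $n_i$ becomes the degree. A {\it froth} is a triangulation of the torus with no loops and all degrees at least three. Multiple edges are allowed. With $N$ vertices it has $3N$ edges and $2N$ triangles. A vertex with $n_i\neq6$ is a {\it defect}, and the energy is
$$E=\mu_2N=\sum_i(6-n_i)^2 .$$
A T1 move, or {\it flip}, replaces an edge $ab$ by the edge joining the apexes $c,d$ of its two triangles. It is {\it legal} unless $n_a=3$, $n_b=3$ or $c=d$. Each legal flip occurs at rate
$$w=\frac1{1+e^{\beta\Delta E}},\qquad \Delta E=2(2+n_c+n_d-n_a-n_b).$$
This is the dynamics of \cite{AS} in continuous time, with $3N$ attempted moves per unit time on average. To dispose of symmetry factors we give each froth a uniformly chosen oriented edge, its {\it root}. The dynamics is reversible for the distribution $\pi(X)=e^{-\beta E(X)}/Z$ on rooted froths.

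Let $\overline{\mu}_2$ be the average of $\langle\mu_2(t)\rangle$ over $t_w\le t\le t_w+\tau$. Let the persistence function ${\cal C}(t_w+\tau,t_w)$ be the expected fraction of cells involved in no flip during that interval.

\claim{Theorem} {\it For each $0<\delta<1$ there are $K$ and $\beta_0$ such that the following holds for $\beta\ge\beta_0$ and $N\ge e^{K\beta}$. For every initial distribution, every $t_w\ge0$ and every $\tau\ge(1+\langle\mu_2(0)\rangle)e^{K\beta}$,
\begin{equation}\label{main}
e^{-(1+\delta)\beta}\le\overline{\mu}_2\le e^{-(1-\delta)\beta},
\end{equation}
\begin{equation}\label{pers}
{\cal C}(t_w+\tau,t_w)\le10\,e^{-(1-\delta)\beta}.
\end{equation}
In particular the equilibrium value of $\mu_2$ obeys (\ref{main}). Starting from a hexagonal tiling, on the other hand, $\langle\mu_2(t)\rangle<e^{-(1+\delta)\beta}$ for all $t\le(1-\delta)\beta e^{2\beta}/28$.}

\medskip
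The proof compares entropy with energy in patches containing a large but fixed number of defects. We count such patches, bound the barriers between them, and then show that the dynamics has time to cross these barriers. Below, $C$ denotes absolute constants. The constants $C_*$ may depend on $\delta$, but never on $\beta$ or $N$.

\bigskip
We begin with the static problem. A {\it region} $U$ is a nonempty proper set of triangles, of area $|U|$. Gluing them along the edges that have both sides in $U$ gives a surface $\Sigma(U)$. The region is a {\it patch} if this surface is connected. A vertex is {\it interior} if all its triangles are in $U$, and $E(U)$ is the energy of the interior vertices. At any other vertex of $U$, the triangles of $U$ form maximal fans, called {\it wedges}. Such a vertex is {\it straight} if it has degree six and a single wedge of three triangles. Otherwise it is a {\it corner}. Put
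$$\kappa(U)=\#\{\mbox{wedges at corners}\}+\#\{\mbox{boundary cycles of }\Sigma(U)\}.$$
A patch is rooted at an oriented edge with one of its triangles on the left. Its {\it type} consists of the rooted triangulated surface $\Sigma$, the degrees of the corners, and the list of wedges that share a vertex. The type determines which flips inside the patch are legal and what they cost.

Regard all triangles as equilateral. By a {\it polygon} we mean a convex polygon of the triangular lattice whose interior is embedded in the froth, and which meets defects only at its own corners. In a partition into polygons, the corners of the polygons are the {\it nodes}. They cut the sides into {\it arcs}.

\claim{Lemma 1} {\it (a) A region $U$ with degrees at most $D$ can be partitioned into at most $CD(E(U)+\kappa(U))$ polygons. (b) For $2\le A\le N$, a froth can be partitioned into at most $C(E+N/A)$ polygons, each with area at most $A$ and at most 150 arcs.}

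\proofof We adapt the motorcycle graph of \cite{EGKT}. In (a), take as {\it sources} the interior defects, the corners and one vertex on each boundary cycle, and draw the boundary. In (b), take the defects and one further vertex. From each source, along each undrawn edge of the region in turn, draw a ray. It runs straight on until it meets a source or a vertex already drawn.

Each resulting face is flat and has boundary angles at most $\pi$. Some angle is smaller than $\pi$, because a drawn edge followed straight backwards leads to a source. By Gauss--Bonnet the face is a disc, hence a polygon. The number of arcs is at most $C$ times the sum of the degrees of the sources. This proves (a). Since a defect has $n_i\le7(6-n_i)^2$, it gives $C(E+1)$ arcs in (b).

Next cut each polygon of area $a>A$ along its rows, and across them where necessary, into at most $Ca/A$ polygons of area at most $A$. Each cut adds at most three arcs. Finally, whenever a polygon has more than 150 arcs, take a side with at least 25 and cut along a lattice line from its middle node. Both parts have more than ten arcs, so the sum over polygons of $(\mbox{number of arcs}-10)_+$ drops by at least $10-4$. The number of these last cuts is therefore at most $C(E+N/A)$. \done

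For counting we use a theorem of Koziarz and Nguyen \cite{KN}. Fix a closed oriented surface of genus $g$ and a list of $n$ degrees, none divisible by six. Count the triangulations with at most $a$ triangles whose defects have these degrees, allowing loops and multiple edges. This number, divided by $a^{2g+n-2}$, has a finite limit as $a\to\infty$. The limit is the volume of a moduli space of flat metrics, and is positive when the list is realized.

\claim{Lemma 2} {\it The number of types with area at most $a$, degrees at most $D$, $E(P)=e$ and $\kappa(P)=\kappa$ is at most $a^{e+C\kappa}$ times a constant depending on $e,\kappa,D$.}

\proofof Label the angles of an abstract $n$-gon by $\mathbb Z_n$. The {\it zigzag} $Z_r$ is the triangulation by the diagonals $\{i,j\}$ with $i+j\equiv r$ or $r+1$. All but at most four angles lie in exactly three triangles, and none lies in more. For $n=2$ we use instead a central vertex joined to both angles.

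Cap each boundary cycle of $\Sigma(P)$ in this way. We get a closed surface of genus at most one, with at most $Ca$ triangles and at most $C\kappa$ defects besides the interior ones. Divide every triangle into nine, which separates the defects. Then insert a vertex of degree three next to each vertex of degree $12,18,\dots$. This replaces one defect, of energy at least 36, by four whose degrees are not divisible by six. There are now at most $e+C\kappa$ defects, so \cite{KN} gives the stated bound on the number of these surfaces. (A surface with no defect is one of $O(a^2)$ flat tori.) To recover the type we specify the root and the position and length of each cap, which gives a factor $(Ca)^{C\kappa}$, and a bounded amount of further data. \done

\medskip
We come to the barriers. The edges at a vertex $v$ will be called its {\it spokes}, and their other ends $v_j$ are indexed cyclically.

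\claim{Lemma 3} {\it Let $n_v\ge4$. If three consecutive spokes cannot be flipped, then $v_{j-1}=v_{j+1}$ for each of them. If $n_v\ge7$, any six consecutive spokes include a legal flip.}

\proofof Spoke $j$ is blocked if $v_j$ has degree three or if $v_{j-1}=v_{j+1}$. As there are no loops, a vertex of degree three has three distinct neighbours. Hence blocked spokes of the two kinds are never adjacent. If $v_j$ and $v_{j+1}$ both have degree three, then $v_{j-1}=v_{j+2}$, so $v_{j+2}$ has larger degree. This proves the first claim.

For any set $S$ of vertices, let $F$ be the number of triangles with all their vertices in $S$. Their incidence graph with $S$ is simple, bipartite and embedded in the torus. Euler's formula gives $3F\le2(F+|S|)$, that is,
\begin{equation}\label{tri}
F\le2|S|.
\end{equation}
Six consecutive blocked spokes would give seven triangles on the same three vertices. \done

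For the moment we let the number $|W|$ of vertices of a froth $W$ vary. A {\it move} is a flip, the insertion of a vertex of degree three in a triangle, or the removal of such a vertex, provided that it leads from a froth to a froth.

\claim{Lemma 4} {\it Suppose two froths drawn on the torus coincide outside a region $Q$, in which each has at most $m$ triangles. Then they are joined by a number of moves inside $Q$ that is bounded in terms of $m$.}

\proofof Consider a wedge of $Q$ at $v$. Insert a vertex $v'$ in its first triangle and flip its inner spokes in order, so that $v'$ takes the place of $v$. These flips are legal: one apex is $v'$, the far end of the spoke has just gained an edge, and $v$ keeps at least three triangles. Do this at every wedge, in the same order in both froths. The result is a collar, identical in the two froths, around an embedded copy of $\Sigma(Q)$.

Subdividing an edge amounts to an insertion followed by a legal flip. We may therefore subdivide the inner copy barycentrically, which makes it a simplicial complex. By the relative form of Alexander's theorem \cite{TV}, two simplicial triangulations of a compact surface that agree on its boundary are related by stellar subdivisions of interior edges and triangles and their inverses. Each of these is one or two moves. Indeed no loop appears, interior vertices have degree at least three, and each boundary vertex has two triangles in the collar and one inside. For given $m$ there are finitely many cases up to isomorphism. \done

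The next lemma empties a region while keeping the number of defects under control.

\claim{Lemma 5} {\it For every $k$ there is an $s$ with the following property. Let $U$ be a region of a froth $W_0$, with degrees at most $D$ and with $D,E(U),\kappa(U)\le k$. There is a sequence of moves $W_0,\dots,W_L$ inside $U$, with $L\le s|U|^3$, such that:

(i) $|W_j|\le|W_0|+s$, and in every $W_j$ the vertices of $U$ have degrees at most $s$ and include at most $s$ defects;

(ii) in $W_L$ the region has at most $C\kappa(U)$ interior vertices and at most $C\kappa(U)$ defects, boundary included, and its degrees are at most $CD$.

If $W_0$ was obtained by filling one triangle of a froth $W$ with the disc $U$, then $W_L=W$.}

\proofof Here `bounded' means bounded in terms of $k$. Use Lemma 1(a) and list the triangles of $U$ polygon by polygon, row by row, and in order along each row. The region $U_m$ formed by the first $m$ triangles is a union of boundedly many polygons. Each of its corners is a node of these polygons, and each of its boundary cycles contains such a node. Hence $\kappa(U_m)$ is bounded.

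We maintain a map in which the triangles outside $U_m$ are untouched and the other faces are discs, called {\it holes}. Edges with holes on both sides are {\it cuts}. At stage $m$, declare the $m$th triangle a hole. Then apply the following operations for as long as possible, giving priority to the first:
\begin{itemize}
\item[(a)] delete a cut between two different holes;
\item[(b)] delete an interior vertex of degree one, with its edge;
\item[(c)] suppress an interior vertex of degree two, merging its edges.
\end{itemize}
At the end of the stage each component of $\Sigma(U_m)$ contains one hole. Suppose the component has $h$ boundary cycles, $V$ interior vertices and $e$ cuts. Then $3V\le2e$ and $V-e+1=\chi\ge-h$, so
\begin{equation}\label{cuts}
e\le6h,\qquad V\le4h .
\end{equation}
Each operation removes a cut and each stage adds at most three. So the number of cuts, and of operations per stage, is bounded. No degree in the map ever increases, and every hole has at least two sides.

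Fill each hole with a zigzag, allowing loops and small degrees for now. One passes from $Z_r$ to $Z_{r+1}$ by flipping the diagonals with $i+j\equiv r$ one after another along the strip. On the way, all but $C$ angles lie in three triangles and none lies in more than four. Thus $r$ can be given any value.

Before (a), adjust the two zigzags to be the halves of a zigzag of the merged hole that contains the cut as a diagonal. The triangulation then does not change. Operations (b) and (c) each delete two angles $i,j$ of one hole, and before them we adjust $r$ to $i+j$. The new hole then has a zigzag that differs from the old one only in the triangles next to these angles. Two-sided holes also affect only boundedly many triangles. We obtain a sequence of triangulations, of length a bounded multiple of $|U|^3$, in which consecutive members share all but boundedly many triangles.

In these triangulations a straight vertex that meets no cut has three triangles outside and, with $C$ exceptions per hole, three inside. A diagonal can be a loop only at a vertex with several angles, that is, at a corner of $U_m$ or an end of a cut. The numbers of defects and loops are therefore bounded, and all degrees are at most $4D$. At the end of the last stage these numbers are at most $C\kappa(U)$, by (\ref{cuts}).

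Now subdivide each loop by a new vertex joined to the two apexes. Then insert a vertex in a triangle of $U$ at each vertex of degree two, using each triangle at most once. This produces a froth. It alters a number of triangles proportional to the number of loops and defects, and cuts each into at most twelve. Consecutive froths still share all but boundedly many triangles, and Lemma 4 joins them. This proves (i) and (ii).

If $U$ is a disc with three boundary edges, then $e=V$ and $3V\le2e$ force $e=V=0$. The final filling is a single triangle, which proves the last statement. \done

The real dynamics conserves cells, so the vertices released by Lemma 5 must be stored. Let $\Delta=x_{-2}x_{-1}x_0$ be a triangle. A {\it tube} in $\Delta$ is built by inserting $x_1,x_2,\dots$, each $x_i$ in the triangle $x_{i-3}x_{i-2}x_{i-1}$. This is the surface of the Boerdijk--Coxeter helix. All the new vertices except the last three have degree six, and the degrees at $\Delta$ rise by at most three. For $|W|\le N$, let $W^+$ be $W$ with a tube of $N-|W|$ vertices in $\Delta$.

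Some vertices must also be borrowed temporarily. Call a patch $\hat P$ {\it $R$-rich} if its degrees are at most $R$ and it has at least $R^4\kappa(\hat P)$ interior vertices.

\claim{Lemma 6} {\it Let $\hat P$ be an $R$-rich patch of a froth $X$ with $N$ vertices, and let $\Delta$ be one of its triangles. Let $X=W_0,\dots,W_L$ be a sequence of moves inside $\hat P\setminus\Delta$ that keeps the degrees in $\hat P$ at most $R$. Suppose $|W_j|\le N+s$ and $|W_L|\le N$, with $s\ge1$ and $R\ge Cs$. Then $X$ is joined to $W_L^+$ by at most $B(L+1)|\hat P|$ legal flips inside $\hat P$, along which the energy stays below $\max_jE(W_j)+B$. Here $B$ depends only on $R$.}

\proofof We first show how to remove a vertex from $W_j$. Take an interior vertex $v$ at distance more than two from $\Delta$ and from the original corners of $\hat P$. Flip its spokes for as long as one is legal. If this stops with $n_v\ge4$, say that $v$ fails. By Lemma 3, two cycles through $v$ and its neighbours then cross exactly once. On a torus, two vertices with disjoint neighbourhoods cannot both fail.

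Otherwise $n_v=3$, and $v$ can be removed unless a neighbour $y$ also has degree three. Such a $y$ is interior, since an originally straight vertex keeps three triangles outside $\hat P$. Then $v$ and $y$ lie in a lens of four triangles bounded by two edges $ab$, and $n_a,n_b\ge5$ because there are no loops. One of these edges is inside $\hat P$. Its flip is legal and leaves $v$ or $y$ removable. The whole operation touches at most $R+2$ vertices, all within distance two of $v$.

Let $\rho_j$ consist of $(|W_j|-N+1)_+\le s+1$ such operations in $W_j$. We require them to touch disjoint sets of vertices, and to avoid the vertices touched by $\rho_{j-1}$ and by the move $W_j\to W_{j+1}$. They can be chosen greedily. If any are needed, $\hat P$ has at least $R^4\kappa(\hat P)$ interior vertices, and the requirements exclude at most $(R^2+1)(\kappa(\hat P)+CsR)$ of them.

Operations on disjoint sets of vertices commute. We may thus apply $\rho_0$, proceed by
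$$\rho_jW_j\to\rho_jW_{j+1}\to\rho_{j+1}\rho_jW_{j+1}\to\rho_{j+1}W_{j+1},$$
and finally undo $\rho_L$. No froth on this path has more than $N$ vertices.

Replace every froth $W$ on the path by $W^+$. Flips remain legal. A vertex inserted in a triangle $abc$ of a froth is carried to the adjacent triangle $abd$ by two legal flips, first of $ab$ and then of its own edge to $c$. So an insertion can be made by fetching the tip of the tube, and a removal by carrying the vertex there, in at most $2|\hat P|$ flips. At every moment the defects differ from those of some $W_j$ at a number of vertices, and by amounts, bounded in terms of $R$. \done

Cells with very many sides need a separate estimate. Let
$$\Theta(D)=\sum_{n_i>D}n_i^2,\qquad J=\sum_{\rm legal\ flips}(-\Delta E)_+ .$$

\claim{Lemma 7} {\it For $D\ge12\cdot4^5$, every froth has $\Theta(D)\le C(J+D^{-5}E)$.}

\proofof For $r\ge12$ put $S_r=\{i:n_i>r\}$, and consider the vertices $a$ with $4r<n_a\le8r$. Call a spoke of $a$ good if its flip is legal and both apexes lie outside $S_r$. Its flip lowers the energy by more than $4r$.

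Divide the spokes of $a$ into $\lfloor n_a/8\rfloor$ blocks of eight consecutive ones. If no spoke of a block ends in $S_r$, one of the inner six is good by Lemma 3. A spoke that does end in $S_r$ is good except in two cases. In the first it borders a triangle with all its vertices in $S_r$. By (\ref{tri}) there are at most $6|S_r|$ such edges. In the second its apexes coincide and lie outside $S_r$. A closed curve through the apex then crosses this edge once and meets the graph on $S_r$ nowhere else. Every nonempty mod 2 cycle of such edges is therefore homologically nontrivial, so there are at most $|S_r|+1$ of them.

If $g_r$ is the number of good spokes, it follows that
$$\sum_{4r<n_a\le8r}n_a^2\le Cr\,(g_r+|S_r|).$$
Sum over $r=r_0,2r_0,4r_0,\dots$. Each edge is counted at most once from each end, so $\sum4rg_r\le2J$. Also $\sum r|S_r|\le2\Theta(r_0)/r_0$. Hence $\Theta(4r_0)\le CJ+C\Theta(r_0)/r_0$. Apply this five times and use $\Theta(12)\le4E$. \done

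\medskip
We can now bring in the dynamics, through the entropy production method of \cite{Hol} and a path comparison as in \cite{DSt}. Let $\nu$ be the distribution of the rooted froth averaged over $[t_w,t_w+\tau]$. The ratio $f=\nu/\pi$ does not depend on the root. Let $X^*$ be the result of flipping the root edge of $X$, and $w(X)$ the rate of that flip, taken as zero if it is illegal. Put
$$I=\sum_X\pi(X)w(X)\Big[\sqrt{f(X^*)}-\sqrt{f(X)}\Big]^2 .$$

There are at most $C^N$ rooted froths \cite{BC}. So the relative entropy $H(t)$ with respect to $\pi$ differs from $\beta\langle E(t)\rangle+\ln Z$ by at most $CN$, and $\ln Z\le CN$. Since $H$ decreases, for $\beta\ge1$ we have
$$H(t_w)\le\beta\langle E(0)\rangle+CN,\qquad\langle E(t_w)\rangle\le\langle E(0)\rangle+CN .$$
The inequality $(x-y)(\ln x-\ln y)\ge4(\sqrt x-\sqrt y)^2$ shows that $-\dot H$ is at least $6N$ times the instantaneous value of $I$. Moreover $I$ is convex in $f$.

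Downhill flips have rate at least $1/2$ and uphill flips have $\Delta E\ge2$, so $d\langle E\rangle/dt\le-\langle J\rangle/2+6Ne^{-2\beta}$. Integrating both differential inequalities over the window, with $K\ge5$, gives
\begin{equation}\label{IJ}
I\le C\beta e^{-K\beta},\qquad\langle J\rangle_\nu\le CNe^{-2\beta}.
\end{equation}

Let $\cal A$ be a set of rooted froths that all have a patch of one given type at the root. Suppose one fixed sequence of at most $\ell$ legal flips in that patch takes each $X\in\cal A$ to a froth $X'$, the energy never exceeding $E(X)+B$. Then
\begin{equation}\label{cmp}
\nu({\cal A})\le2\sum_{X\in\cal A}e^{\beta[E(X')-E(X)]}\nu(X')+4\ell^2e^{\beta B}I .
\end{equation}
To see this, let $X_j$ be the froth before the $j$th flip, rerooted at the edge to be flipped. The Cauchy--Schwarz inequality gives
$$f(X)\le2f(X')+2\ell\sum_j\Big[\sqrt{f(X_j^*)}-\sqrt{f(X_j)}\Big]^2 .$$
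Multiply by $\pi(X)$, which is at most $2e^{\beta B}\pi(X_j)w(X_j)$, and sum over $X$. For each $j$ the map $X\mapsto X_j$ is injective, so (\ref{cmp}) follows.

\bigskip
We first show that a froth cannot stay too disordered, which is the upper bound in (\ref{main}). Put $A=\lceil e^{(1-\delta/2)\beta}\rceil$ and $G=E+N/A$, and partition each froth as in Lemma 1(b). We shall choose large constants $D<R$.

By the iterated separator theorem \cite{sep}, a graph with $n$ vertices on the torus can be broken into components of at most $k$ vertices by deleting $Cn/\sqrt k$ vertices. Apply this to the adjacency graph of the polygons with $k=R^{10}$. Also delete every polygon that touches a degree above $R$. The remaining components are the {\it large patches}. Then delete in addition the polygons given by the same rule with $D$ in place of $R$. The remaining components are the {\it small patches}, and each lies in a large one. None is the whole torus, since $N\ge e^{K\beta}$. By Lemma 7 the total numbers of polygons deleted at the two levels satisfy
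$$m_R\le C(J+R^{-5}G),\qquad m_D\le C(J+D^{-5}G).$$
Every wedge at a corner of a patch is followed by a deleted polygon at a node, and every boundary cycle contains an arc of a deleted polygon. So the sum of $\kappa$ is at most $Cm_R$ over the large patches and at most $Cm_D$ over the small ones.

Call a small patch {\it ripe} if $E(P)\ge\Lambda\kappa(P)$, where $\Lambda=C_0D^2/\delta$ and $C_0$ is a large absolute constant. We bound the energy that is not carried by ripe patches inside $R$-rich large ones. Vertices interior to no small patch contribute at most $\Theta(D)+6D^2m_D$. Unripe patches contribute at most $C\Lambda m_D$. Small patches in large ones that are not rich contribute at most $CD^2R^4m_R$. The total is at most
$$C_*J+C(\Lambda D^{-5}+D^2/R)\,G .$$
Choose $D$, and then $R$, so that the coefficient of $G$ is at most $1/2$. Take also $R\ge Cs$, where $s$ is given by Lemma 5 for small patches with one triangle removed. This is possible because $s$ depends only on $D$. A small patch has energy at most $C_*$. If $M$ is the number of ripe patches inside rich ones, we obtain
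\begin{equation}\label{EM}
E\le N/A+C_*J+C_*M .
\end{equation}

Fix a ripe type $\theta$, with $E(P)=e$ and $\kappa(P)=\kappa$, and let $\Delta$ be its root triangle. Let ${\cal A}_\theta$ be the set of froths whose root is the root of a patch $P$ of this type, lying in an $R$-rich patch $\hat P$ of at most $R^{10}$ polygons of the partition. Then $\langle M\rangle_\nu\le6N\sum_\theta\nu({\cal A}_\theta)$.

Apply Lemma 5 to $P\setminus\Delta$, which has $\kappa(P\setminus\Delta)\le C\kappa$, fixing one sequence for each $\theta$. The patch had at least $e/D^2\ge C_0\kappa$ interior vertices, so $|W_L|\le N$. Lemma 6 then gives a path of at most $C_*A^4$ flips, with barrier at most $C_*$, to $X'=W_L^+$. By Lemma 5(ii),
$$E(X)-E(X')\ge e-CD^2\kappa .$$
The froth $X'$ arises from $X$ by a replacement of $P$ that depends only on $\theta$. Hence $X\mapsto X'$ is injective on ${\cal A}_\theta$. The path depends also on the type of $\hat P$, and by Lemma 2 there are at most $e^{C_*\beta}$ such types. Split ${\cal A}_\theta$ into disjoint sets accordingly and add up (\ref{cmp}). This gives
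$$\nu({\cal A}_\theta)\le2\exp[-\beta(e-CD^2\kappa)]+\exp(C_*\beta)\,I .$$
There are at most $C_*A^{e+C\kappa}$ types with given $e$ and $\kappa$, and both of these numbers are at most $C_*$. Therefore
$$\sum_\theta\nu({\cal A}_\theta)\le C_*\max_{e\ge\Lambda\kappa}\exp\big[-\beta(\delta e/2-CD^2\kappa)\big]+\exp(C_*\beta)\,I .$$
For $C_0$ large the first term is at most $C_*e^{-2\beta}$. For $K$ large, so is the second, by (\ref{IJ}). Averaging (\ref{EM}) gives $\overline\mu_2\le1/A+C_*e^{-2\beta}$. This is below $e^{-(1-\delta)\beta}$ for large $\beta$.

\bigskip
We next show that a froth cannot stay too ordered. Put now $A=\lceil e^{(1+\delta/2)\beta}\rceil$, and consider a froth with $E\le N/A$. Lemma 1(b) gives at most $CN/A$ arcs and nodes. Call the union of the polygons on the two sides of an arc a {\it pair}. Every vertex other than a node is interior to some pair, and a pair has at most $2A$ interior vertices.

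Let $D_0=4800$. The pairs that touch a degree above $D_0$ number at most $150\,\Theta(D_0)/D_0\le600E/D_0$, so they have at most $N/4$ interior vertices in all. For a small absolute constant $\epsilon$, the same is true of the pairs with fewer than $\epsilon A$ interior vertices. For large $\beta$ there are at most $N/4$ nodes. So at least $N/4$ vertices are interior to the remaining pairs. These pairs have $E(P),\kappa(P)\le C$, and by Lemma 2 they have at most $A^C$ types $\theta$. Let ${\cal A}_\theta$ now be the set of all froths with a patch of type $\theta$ at the root. Then
\begin{equation}\label{low}
\nu(E\le N/A)\le24\sum_\theta\nu({\cal A}_\theta).
\end{equation}

Fix a large multiple $k$ of four. The sphere has triangulations whose defects are $k/2+6$ pentagons and $k/2-6$ heptagons: make well separated flips in a subdivided icosahedron. By \cite{KN}, at least $A^{k-2}/C_*$ of them have at most $\epsilon A/8$ triangles. Divide each triangle into four, which removes any loops and loses no information. Delete one triangle and choose a root on the resulting boundary. We get a family $\cal Q$ of at least $A^{k-2}/C_*$ distinct rooted discs.

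For $X\in{\cal A}_\theta$, apply Lemma 5 to the pair $P$ without its root triangle $\Delta$. It gives a froth $W$ with at most $N-\epsilon A+C$ vertices. Fix a triangle of the new filling other than $\Delta$ and fill it with $Q\in\cal Q$. The result $W_Q$ is a froth with at most $N$ vertices. Lemma 5 applied to $Q$, and read backwards, leads from $W$ to $W_Q$.

For any fixed $R\ge D_0$ the pair is $R$-rich once $\beta$ is large. So Lemma 6, with $\hat P=P$, joins $X$ to $X_Q=W_Q^+$ by at most $C_*A^4$ flips with barrier at most $C_*$. Moreover $E(X_Q)\le E(X)+k+C$.

Reroot $X_Q$ at the root of $Q$. For fixed $\theta$ and $Q$ the map $X\mapsto X_Q$ is injective. A given rooted froth arises from at most $C$ different discs $Q$. Indeed, $Q$ is determined by its two other boundary edges, and these start at vertices of degree at most $C$. Averaging (\ref{cmp}) over $\cal Q$ and summing over $\theta$ gives
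$$\sum_\theta\nu({\cal A}_\theta)\le\frac{CA^Ce^{\beta(k+C)}}{|{\cal Q}|}+e^{C_*\beta}I\le C_*e^{\beta(C-\delta k/2)}+e^{C_*\beta}I .$$
Choose $k$, and then $K$, so that both terms tend to zero as $\beta\to\infty$. By (\ref{low}), $\nu(E\le N/A)\le1/2$ for large $\beta$. Hence $\overline\mu_2\ge1/(2A)\ge e^{-(1+\delta)\beta}$, which completes the proof of (\ref{main}). Starting from $\pi$ gives the statement about equilibrium.

\bigskip
The persistence function can now be read off. All but at most $8E$ cells are hexagons whose neighbours are all hexagons. Such a cell has a legal spoke. Otherwise, by Lemma 3, its six triangles would close up into a torus with three vertices. The flip of that spoke costs $\Delta E=4$, so the cell is involved in flips at rate at least $e^{-4\beta}/2$. Thus
$$-\frac{d}{dt}\,{\cal C}(t,t_w)\ge\frac{e^{-4\beta}}2\big[{\cal C}(t,t_w)-8\langle\mu_2(t)\rangle\big].$$
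Integrating, and using that $\cal C$ decreases, we find ${\cal C}(t_w+\tau,t_w)\le2e^{4\beta}/\tau+8\overline\mu_2$. This gives (\ref{pers}).

It remains to treat the ordered start. A flip with $\Delta E=2$ involves a defect, and at most $14E$ flips do so. Every other uphill flip has $\Delta E\ge4$. Hence $d\langle\mu_2\rangle/dt\le12e^{-4\beta}+28e^{-2\beta}\langle\mu_2\rangle$. With $\mu_2(0)=0$ this yields
$$\langle\mu_2(t)\rangle\le\tfrac37\,e^{-2\beta}\big[\exp(28\,t\,e^{-2\beta})-1\big],$$
which is below $e^{-(1+\delta)\beta}$ for $t\le(1-\delta)\beta e^{2\beta}/28$. The theorem is proved. \done

To sum up, the time needed to bring the energy into the range (\ref{main}), in the worst case over starts with bounded $\mu_2$, lies between $e^{2\beta}$ and $e^{(K+o(1))\beta}$ for all large systems. This excludes a frozen low temperature phase, and also any growth of this time faster than an Arrhenius law. The ageing reported in \cite{AS} is interrupted on the same scale. The estimates concern time averages and the exponent of $\mu_2$, not its prefactor. The constants $K$ and $\beta_0$ depend on $\delta$ and are not explicit, so the exact activation energy remains open.

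Aste and Sherrington suggested that living tissues strike a compromise between homogeneity and fast recovery. Within their model the terms of that compromise are mild. The equilibrium disorder is $e^{-\beta(1+o(1))}$, so the time needed to approach it grows only as a power of $1/\mu_2$.

\end{document}
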